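\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\multiset}[2]{\left(\!\!\binom{#1}{#2}\!\!\right)}
\DeclareMathOperator{\vol}{vol}
\newcommand{\F}{\mathcal{F}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\outd}{\mathrm{outd}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\st}{{\ast}}
\newcommand{\br}{{\,\vert\,}}

\begin{document}

\title{A stars and bars proof of the Lidskii formulas for flow polytopes}
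\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Baldoni--Vergne--Lidskii formulas write the volume and the number of lattice points of a flow polytope as weighted sums of Kostant partition functions. They have been proved with residues, with the Elliott--MacMahon algorithm, and with subdivisions and triangulations. In this paper we prove them by a double count. We write words in stars and bars on the vertices and edges of the graph, subject to one equation of words at each vertex. Solving these equations from the last vertex to the first gives one side of a lattice point formula, and solving them from the first vertex to the last gives the other. The volume formula follows by taking the leading term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The flow polytope $\F_G(\ba)$ consists of the nonnegative flows with netflow $\ba$ on an acyclic graph $G$. The Pitman--Stanley, Chan--Robbins--Yuen and Tesler polytopes all belong to this family (see \cite{MM}). The lattice points of $\F_G(\ba)$ are counted by the Kostant partition function $K_G(\ba)$. When only the last entry of $\ba$ can be negative, there are explicit formulas for this number and for the volume. They are due to Lidskii \cite{Lid} for complete graphs, and to Baldoni and Vergne \cite{BV} in general. The purpose of this paper is to give a short and elementary proof of them. The notation is explained in Section~\ref{sec:background}.

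\begin{theorem}[Baldoni--Vergne--Lidskii formulas {\cite[Thm.~38]{BV}, \cite[Thm.~1.1]{MM}}]\label{thm:main}
Suppose that $G$ is a connected graph on $[n+1]$ with $m$ edges, each directed toward its larger endpoint, and that every vertex $i\in[n]$ has an outgoing edge. Put $\out_i=\outd_i-1$ and $\inn_i=\ind_i-1$, where $\outd_i$ is the outdegree and $\ind_i$ the indegree of $i$. For all $a_1,\ldots,a_n\in\Z_{\geq0}$, the netflow $\ba=(a_1,\ldots,a_n,-\sum_i a_i)$ satisfies
\begin{align}
\vol\F_G(\ba)&=\sum_{\bj}\binom{m-n}{j_1,\ldots,j_n}a_1^{j_1}\cdots a_n^{j_n}\cdot K_G(j_1-\out_1,\ldots,j_n-\out_n,0),\label{eq:vol}\\
K_G(\ba)&=\sum_{\bj}\binom{a_1+\out_1}{j_1}\cdots\binom{a_n+\out_n}{j_n}\cdot K_G(j_1-\out_1,\ldots,j_n-\out_n,0),\label{eq:binom}\\
K_G(\ba)&=\sum_{\bj}\multiset{a_1-\inn_1}{j_1}\cdots\multiset{a_n-\inn_n}{j_n}\cdot K_G(j_1-\out_1,\ldots,j_n-\out_n,0).\label{eq:multi}
\end{align}
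Here $\bj=(j_1,\ldots,j_n)$ runs over the weak compositions of $m-n$ that dominate $(\out_1,\ldots,\out_n)$, meaning that $j_1+\cdots+j_k\geq\out_1+\cdots+\out_k$ for all $k$, and $\multiset{x}{k}=x(x+1)\cdots(x+k-1)/k!$.
\end{theorem}

Baldoni and Vergne prove Theorem~\ref{thm:main} by expressing the volume and the partition function as residues and changing variables. Postnikov and Stanley \cite{St} obtain \eqref{eq:binom} with the Elliott--MacMahon algorithm, and the description of the index set by dominance order is theirs (see \cite[\S1]{MM}). M\'esz\'aros and Morales \cite{MM} subdivide $\F_G(\ba)$ into products of simplices and count the cells, which gives \eqref{eq:vol}. For \eqref{eq:binom} and \eqref{eq:multi} they also follow generating functions through a tree of graph reductions, and show that its lower dimensional leaves contribute nothing. Kapoor, M\'esz\'aros and Setiabrata \cite{KMS} derive \eqref{eq:multi} from \eqref{eq:vol} by dissecting the flow polytope of a larger graph. Gonz\'alez D'Le\'on, Hanusa and Yip \cite{GHY} obtain \eqref{eq:vol} from a unimodular triangulation built on their permutation flows.

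Our proof uses no residues, generating functions or subdivisions, and the graph stays fixed throughout. We replace conservation of flow, an equation between numbers, by an equation between words in stars and bars. We call the solutions \emph{word flows}. The lengths of the words on the edges form a flow counted by the left side of \eqref{eq:binom}. Their numbers of bars form a flow counted by the Kostant partition function on the right side, and the binomial coefficients count the words on the vertices. This proves \eqref{eq:binom} by an explicit bijection. With one extra star per incoming edge, the same argument proves \eqref{eq:multi} when $a_i\geq\ind_i$ for all $i$, and hence for all $\ba$ because both sides are polynomials. Formula \eqref{eq:vol} is the leading term of \eqref{eq:binom}.

Several ingredients have precedents. Ordering the edges at each vertex is the \emph{framing} of Danilov, Karzanov and Koshevoy \cite{DKK}, and the permutation flows of \cite{GHY} are also lifts of integer flows on a framed graph. Our flow of bars takes the place of the flow that labels a cell in \cite[\S4.2]{MM}, and cutting a word takes the place of the bipartite noncrossing trees used there. The closest earlier argument that we know is a bijection of Morales and Shi \cite[\S4.2]{MS}, based on the triangulation of \cite{DKK} and a correspondence from \cite{MMS}. It matches the integer flows with netflow $\inn_i$ at the inner vertices of a graph with the corresponding flows on the reversed graph. Our proof of \eqref{eq:multi} is close in spirit to applying that bijection to the larger graph of \cite{KMS}, with the triangulation left out. Matching incoming and outgoing units of flow by position, with an extra unit per incoming edge, also appears in Shyntas's proof of the Chan--Robbins--Yuen volume formula \cite[\S5]{Sh}. We are not aware of an earlier direct bijection for \eqref{eq:binom}. No result from these papers is used below.

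\subsection*{Outline}
Section~\ref{sec:background} fixes the notation. In Section~\ref{sec:words} we define word flows and encode them in two ways. We deduce \eqref{eq:binom} and \eqref{eq:multi} in Section~\ref{sec:lattice}, and \eqref{eq:vol} in Section~\ref{sec:volume}. Appendix~\ref{sec:examples} works out two examples.

\section{Flows, volumes and Kostant partition functions}\label{sec:background}

From now on $G$ and $\ba$ are as in Theorem~\ref{thm:main}. Multiple edges are allowed. Write $\In_i$ and $\Out_i$ for the sets of edges entering and leaving the vertex $i$. For $\bb\in\Z^{n+1}$, a {\bf flow with netflow $\bb$}, or {\bf $\bb$-flow}, is a function $f\colon E(G)\to\R_{\geq0}$ such that
\begin{equation}\label{eq:flow}
b_i+\sum_{e\in\In_i}f(e)=\sum_{e\in\Out_i}f(e)\qquad\text{for all } i\in[n+1].
\end{equation}
If the entries of $\bb$ add up to zero, the equation at $n+1$ follows from the others. The {\bf flow polytope} $\F_G(\bb)$ is the set of $\bb$-flows, and the {\bf Kostant partition function} $K_G(\bb)$ is the number of integer $\bb$-flows.

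Adding \eqref{eq:flow} over $i\leq k$ shows that the total flow on the edges leaving the set $[k]$ is $b_1+\cdots+b_k$. So $\F_G(\bb)$ is bounded, and it is empty unless all these partial sums are nonnegative and $b_1+\cdots+b_{n+1}=0$. Apply this to $\bb=(j_1-\out_1,\ldots,j_n-\out_n,0)$ with $\bj\in\Z_{\geq0}^n$, and note that $\sum_{i\in[n]}\out_i=m-n$. We find that $K_G(\bb)=0$ unless $\bj$ is a weak composition of $m-n$ dominating $(\out_1,\ldots,\out_n)$. Hence \emph{the sums in \eqref{eq:binom} and \eqref{eq:multi} do not change if $\bj$ runs over all of $\Z_{\geq0}^n$.}

To define the volume, select one outgoing edge at each $i\in[n]$. The equations \eqref{eq:flow} for $\bb=\ba$, solved in the order $i=1,\ldots,n$, give the values on the selected edges as integer combinations of the $a_i$ and the other $m-n$ values. Forgetting the selected edges therefore identifies the affine space of real solutions with $\R^{m-n}$, and its integer points with $\Z^{m-n}$. The {\bf normalized volume} $\vol\F_G(\ba)$ is $(m-n)!$ times the Lebesgue measure of $\F_G(\ba)$ in these coordinates. In particular it is zero when $\dim\F_G(\ba)<m-n$, as \eqref{eq:vol} requires. Since $\F_G(t\ba)=t\F_G(\ba)$ for positive integers $t$, Riemann sums give
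\begin{equation}\label{eq:riemann}
\vol\F_G(\ba)=(m-n)!\,\lim_{t\to\infty}\frac{K_G(t\ba)}{t^{m-n}}.
\end{equation}

\section{Lifting flows to words}\label{sec:words}

This section contains the main argument. We define word flows in Section~\ref{subsec:def}, and encode them by integer flows in Sections~\ref{subsec:forward} and~\ref{subsec:backward}.

\subsection{Word flows}\label{subsec:def}
A {\bf word} is a finite, possibly empty, sequence of the letters $\st$ (star) and $\br$ (bar). We write concatenation as juxtaposition. There are two ways in which we shall cut a word.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Let $v$ be a word and let $c_0,\ldots,c_r\in\Z_{\geq0}$.
\begin{itemize}
\item[(i)] If $v$ has length $c_0+\cdots+c_r$, then there is a unique factorization $v=v_0v_1\cdots v_r$ in which each $v_k$ has length $c_k$.
\item[(ii)] If the letter $x$ occurs exactly $c_0+\cdots+c_r+r$ times in $v$, then there is a unique factorization $v=v_0\,x\,v_1\,x\cdots x\,v_r$ in which $x$ occurs exactly $c_k$ times in each $v_k$.
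\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), the condition says precisely that the $k$th separating letter is occurrence number $c_0+\cdots+c_{k-1}+k$ of $x$ in $v$, for $k=1,\ldots,r$.
\end{proof}

Fix a linear order on each of the sets $\In_i$ and $\Out_i$.

\begin{definition}\label{def:wordflow}
Let $\sigma$ be either the empty word or a single star. A {\bf word flow} consists of a word $u_i$ for each vertex $i\in[n]$ and a word $w(e)$ for each edge $e$, subject to two conditions. The words on the edges entering $n+1$ have no bars, and at each $i\in[n]$ we have
\begin{equation}\label{eq:word}
u_i\;\sigma\,w(e_1)\;\sigma\,w(e_2)\cdots\sigma\,w(e_p)\;=\;w(d_0)\br w(d_1)\br\cdots\br w(d_q),
\end{equation}
where $e_1,\ldots,e_p$ and $d_0,\ldots,d_q$ list $\In_i$ and $\Out_i$ in order. Thus $p=\ind_i$ and $q=\out_i$, and the left side is just $u_i$ when $p=0$. The word flow is {\bf plain} if $\sigma$ is empty and {\bf starred} if $\sigma=\st$.
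\end{definition}

\subsection{Encoding word flows from the first vertex to the last}\label{subsec:forward}
The first encoding records only the bars, so it is the same for both choices of $\sigma$.

\begin{lemma}\label{lem:forward}
Fix $\sigma$ and words $u_1,\ldots,u_n$, and let $j_i$ be the number of bars in $u_i$. Taking $g(e)$ to be the number of bars in $w(e)$ gives a bijection from the word flows with vertex words $u_1,\ldots,u_n$ to the integer flows $g$ with netflow $(j_1-\out_1,\ldots,j_n-\out_n,0)$.
\end{lemma}

\begin{proof}
For a word flow, $g$ vanishes on $\In_{n+1}$, and counting the bars in \eqref{eq:word} gives
\begin{equation}\label{eq:bars}
j_i+\sum_{e\in\In_i}g(e)=\out_i+\sum_{e\in\Out_i}g(e)\qquad\text{for } i\in[n].
\end{equation}
These conditions say exactly that $g$ has the stated netflow.

Conversely, let $g$ be such a flow, and visit the vertices in the order $i=1,\ldots,n$. Each edge $e\in\In_i$ leaves a vertex smaller than $i$, so $w(e)$ is already determined and has $g(e)$ bars. Thus the left side of \eqref{eq:word} is known, and by \eqref{eq:bars} it has $g(d_0)+\cdots+g(d_q)+q$ bars. By Lemma~\ref{lem:cut}(ii), exactly one choice of words $w(d_k)$ with $g(d_k)$ bars satisfies \eqref{eq:word}. In this way each edge receives its word once, at its tail. The words on $\In_{n+1}$ have no bars because $g$ vanishes there. So $g$ comes from exactly one word flow with the given vertex words.
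\end{proof}

\subsection{Encoding word flows from the last vertex to the first}\label{subsec:backward}
The second encoding solves the same equations for their left sides.

\begin{lemma}\label{lem:backward}
Each of the following is a bijection onto the set of integer $\ba$-flows $f$.
\begin{itemize}
\item[(i)] On the plain word flows in which each $u_i$ has length $a_i+\out_i$, take $f(e)$ to be the length of $w(e)$.
\item[(ii)] Assume $a_i\geq\ind_i$ for all $i\in[n]$. On the starred word flows in which each $u_i$ has $a_i-\ind_i$ stars, take $f(e)$ to be the number of stars in $w(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Counting all letters of \eqref{eq:word} in case (i), and the stars in case (ii), gives respectively
\begin{align}
(a_i+\out_i)+\sum_{e\in\In_i}f(e)&=\sum_{e\in\Out_i}f(e)+\out_i,\label{eq:letters}\\
(a_i-\ind_i)+\sum_{e\in\In_i}f(e)+\ind_i&=\sum_{e\in\Out_i}f(e).\label{eq:stars}
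\end{align}
Either equation, taken for all $i\in[n]$, says exactly that $f$ is an $\ba$-flow.

Conversely, let $f$ be an integer $\ba$-flow. For $e\in\In_{n+1}$ the word $w(e)$ has no bars, so it must consist of $f(e)$ stars. Now visit the vertices in the order $i=n,\ldots,1$. Each edge $e\in\Out_i$ enters a vertex larger than $i$, so $w(e)$ is already determined, with $f(e)$ letters in case (i) and $f(e)$ stars in case (ii). Thus the right side of \eqref{eq:word} is a known word $v$.

In case (i), $v$ has length $(a_i+\out_i)+f(e_1)+\cdots+f(e_p)$ by \eqref{eq:letters}, and we apply Lemma~\ref{lem:cut}(i). In case (ii), $v$ has $(a_i-\ind_i)+f(e_1)+\cdots+f(e_p)+p$ stars by \eqref{eq:stars}, and we apply Lemma~\ref{lem:cut}(ii) with $x=\st$. Either way, exactly one choice of $u_i,w(e_1),\ldots,w(e_p)$ with the prescribed numbers of letters or stars satisfies \eqref{eq:word}. Each edge receives its word once, at its head. So $f$ comes from exactly one word flow of the stated kind.
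\end{proof}

\section{Proof of the lattice point formulas}\label{sec:lattice}

We now count word flows with Lemmas~\ref{lem:forward} and~\ref{lem:backward}. As noted in Section~\ref{sec:background}, we may let $\bj$ run over $\Z_{\geq0}^n$.

\begin{proof}[Proof of \eqref{eq:binom}]
Count the plain word flows in which each $u_i$ has length $a_i+\out_i$. By Lemma~\ref{lem:backward}(i) there are $K_G(\ba)$ of them. On the other hand, there are $\binom{a_i+\out_i}{j_i}$ choices of $u_i$ with $j_i$ bars. By Lemma~\ref{lem:forward}, each choice of $u_1,\ldots,u_n$ extends to $K_G(j_1-\out_1,\ldots,j_n-\out_n,0)$ word flows. Summing over $\bj$ gives \eqref{eq:binom}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:multi}]
First let $a_i\geq\ind_i$ for all $i\in[n]$, and count the starred word flows in which each $u_i$ has $a_i-\ind_i$ stars. By Lemma~\ref{lem:backward}(ii) there are $K_G(\ba)$ of them. The number of choices of $u_i$ with $j_i$ bars is now
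\[
\binom{a_i-\ind_i+j_i}{j_i}=\multiset{a_i-\inn_i}{j_i},
\]
so Lemma~\ref{lem:forward} gives \eqref{eq:multi} as before.

The right sides of \eqref{eq:binom} and \eqref{eq:multi} are polynomials in $a_1,\ldots,a_n$. We have shown that they agree at all integer points with $a_i\geq\ind_i$, which form a product of infinite sets. So they are the same polynomial, and \eqref{eq:multi} follows from \eqref{eq:binom} for all $a_1,\ldots,a_n\in\Z_{\geq0}$.
\end{proof}

\section{Proof of the volume formula}\label{sec:volume}

It remains to take the leading term of \eqref{eq:binom}.

\begin{proof}[Proof of \eqref{eq:vol}]
Apply \eqref{eq:binom} to $t\ba$, with $\bj$ ranging as in Theorem~\ref{thm:main}. Since $j_1+\cdots+j_n=m-n$,
\[
\frac{K_G(t\ba)}{t^{m-n}}=\sum_{\bj}K_G(j_1-\out_1,\ldots,j_n-\out_n,0)\prod_{i=1}^n\frac{1}{t^{j_i}}\binom{ta_i+\out_i}{j_i}.
\]
As $t\to\infty$, the $i$th factor of the product tends to $a_i^{j_i}/j_i!$, where $0^0=1$. Now \eqref{eq:riemann} gives \eqref{eq:vol}, and the proof of Theorem~\ref{thm:main} is complete.
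\end{proof}

\appendix
\section{Examples of word flows}\label{sec:examples}

Both graphs below also serve as examples in \cite{MM}, so the two methods can be compared on them.

\begin{example}
Let $G$ be the complete graph on $[4]$ and let $\ba=(1,1,1,-3)$. Order the edges at each vertex by their other endpoints, and write $w_{ik}$ and $f_{ik}$ for the word and the flow on the edge $(i,k)$. A plain word flow satisfies
\[
u_1=w_{12}\br w_{13}\br w_{14},\qquad u_2\,w_{12}=w_{23}\br w_{24},\qquad u_3\,w_{13}\,w_{23}=w_{34},
\]
and in Lemma~\ref{lem:backward}(i) the words $u_1,u_2,u_3$ have lengths $3,2,1$. The seven integer $\ba$-flows lift as follows.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
(f_{12},f_{13},f_{14},f_{23},f_{24},f_{34})&u_1&u_2&u_3&\bj\\ \hline
(1,0,0,1,1,2)&\st\br\br&\st\br&\st&(2,1,0)\\
(1,0,0,0,2,1)&\st\br\br&\br\st&\st&(2,1,0)\\
(0,1,0,1,0,3)&\br\st\br&\st\br&\st&(2,1,0)\\
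(0,1,0,0,1,2)&\br\st\br&\br\st&\st&(2,1,0)\\
(0,0,1,1,0,2)&\br\br\st&\st\br&\st&(2,1,0)\\
(0,0,1,0,1,1)&\br\br\st&\br\st&\st&(2,1,0)\\
(1,0,0,2,0,3)&\br\br\br&\st\st&\st&(3,0,0)
\end{array}
\]
In the first six rows no edge carries a bar. In the last row the equation at vertex $2$ reads $u_2\,w_{12}=\st\st\br$, so $w_{12}$ is a single bar and $g$ is the unit flow on $(1,2)$. Accordingly, \eqref{eq:binom} reads
\[
7=\binom32\binom21K_G(0,0,0,0)+\binom33\binom20K_G(1,-1,0,0)=6+1.
\]
\end{example}

\begin{example}
Let $G$ have two edges $e,e'$ from $1$ to $2$ and two edges $d,d'$ from $2$ to $3$, so that $K_G(\ba)=(a_1+1)(a_1+a_2+1)$. A starred word flow satisfies
\[
u_1=w(e)\br w(e'),\qquad u_2\,\st\,w(e)\,\st\,w(e')=w(d)\br w(d').
\]
For $a_2\geq2$ we give $u_1$ and $u_2$ respectively $a_1$ and $a_2-2$ stars. Each side of the second equation has exactly one bar. If it lies in $u_2$ then $\bj=(1,1)$, and if it lies in $w(e)$ or in $w(e')$ then $\bj=(2,0)$. So \eqref{eq:multi} reads
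\[
(a_1+1)(a_1+a_2+1)=(a_1+1)(a_2-1)+2\binom{a_1+2}{2}.
\]
The identity still holds at $a_2=0$, where the first summand is negative. This is why the proof of \eqref{eq:multi} ends with a comparison of polynomials.
\end{example}

\end{document}
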